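# Explicit test fields for hot spots, and a short proof of the symmetry classification on isosceles trapezoids and kites

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deng, Gui, Jiang, Yang, Yao and Zou determined the symmetry and multiplicity of second Neumann eigenfunctions on isosceles trapezoids and kites, and proved that they have no interior critical points. We give short proofs of all three of their theorems. Critical points are excluded by two explicit vector fields and one pointwise identity, an argument that needs no boundary regularity. The hardest part of the classification, uniqueness of the transition for concave kites, reduces to comparing two energy ratios with one geometric number.

## 1. Results

Throughout, $\Lambda$ is the second (first positive) Neumann eigenvalue of a planar domain $\Omega$, and $\mathcal E$ is its real eigenspace.

**Theorem A.** *Let $\Omega$ be simply connected and of finite area, with $H^1(\Omega)\hookrightarrow L^2(\Omega)$ compact; for example, any triangle, trapezoid or kite. Then no nonzero $u\in\mathcal E$ has a critical point in $\Omega$. In particular, $u$ has no interior maximum or minimum.*

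For $0<\alpha<\pi/2$ and $0<h<\tan\alpha$, let $Q_{\alpha,h}$ be the trapezoid with vertices $(\pm1,0)$ and $(\pm(1-h\cot\alpha),h)$. Its axis is $x=0$. For $a,h>0$, let $K_{a,h}$ be the kite with vertices
$$P_1=(0,0),\qquad P_2=(a,-h),\qquad P_3=(1,0),\qquad P_4=(a,h).$$
Its axis is $y=0$. It is a triangle for $a=1$ and is concave for $a>1$.

Call $\Lambda$ *even* (*odd*) if it is simple and its eigenfunction is symmetric (antisymmetric) about the axis. Call it *double* if $\mathcal E$ has a basis consisting of one symmetric and one antisymmetric function.

**Theorem B.** *Let $\Omega=Q_{\alpha,h}$. If $\alpha\le\pi/3$, then $\Lambda$ is odd for every $h$. If $\alpha>\pi/3$, there is $\hat h(\alpha)\in(0,\tan\alpha)$ such that $\Lambda$ is odd for $h<\hat h$, double for $h=\hat h$, and even for $h>\hat h$.*

**Theorem C.** *Let $\Omega=K_{a,h}$. If $a\ge2$, then $\Lambda$ is odd for every $h$. If $0<a<2$, there is $\tilde h(a)>0$ such that $\Lambda$ is even for $h<\tilde h$, double for $h=\tilde h$, and odd for $h>\tilde h$. Moreover, $\tilde h(1/2)=1/2$ and $\tilde h(1)=1/\sqrt3$.*

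Theorems B and C are Theorems 1.1 and 1.2 of [1]. Theorem A contains Theorem 1.3 of [1].

### Previous proofs

The only earlier proof of Theorems B and C known to me is in [1]. It relies on results about lip domains [10], doubly symmetric domains [11] and triangles, including [12, 13] and work of Siudeja, Hatcher and Chen–Gui–Yao. For concave kites it uses a Robin comparison when $a\le3/2$. When $a>3/2$ it uses a quantitative approximation by a weighted one-dimensional problem.

In [1], critical points are excluded case by case. OpenAI [2] excluded them on all smooth bounded simply connected domains, using Rohleder's variational principle [8] and boundary multipliers built from a reciprocal Green kernel. That method was extended to convex corners in [3] and to Hölder domains in [4].

The simplest earlier proof I know is that of Deng, Jiang, Yang and Zou [5], for Lipschitz domains. It uses only the multipliers $\cos\theta$ and $\sin\theta$. Its comparison fields solve boundary value problems, and their energies are estimated through a Green representation and the positivity of an integral kernel.

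Burdzy [6] and Bañuelos [7] deduced from [2] the non-strict hot spots property when the embedding is compact and $\Lambda$ is simple.

### What is new

1. The comparison fields for Theorem A are explicit, and their energy densities add up to a sum of Jacobians with integral zero. No Green function or kernel inequality is needed. The strategy comes from [2, 8] and the two multipliers from [5]. To my knowledge, Theorem A is also new in this generality; [4] notes that its argument does not reach this class.
2. One short inequality, Lemma 5(i), replaces both the Robin comparison and the one-dimensional approximation of [1], together with their numerical estimates.
3. Multiplicity, monotonicity and the orderings at extreme heights are proved directly. No theorem on triangles or lip domains is used.

From [1] I keep the plan of showing that two eigenvalue branches cross transversally, the estimates in Lemmas 4 and 5(ii), and the crossing arguments for convex kites and trapezoids. All are proved below.

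Apart from textbook material, the only result quoted is Filonov's inequality [9]. For a domain of finite area with compact embedding $H^1\hookrightarrow L^2$, it gives
$$\Lambda<\lambda_D,\tag{1}$$
where $\lambda_D$ is the first Dirichlet eigenvalue. We write $g^\pm=\max(\pm g,0)$, and $\|\cdot\|$ for the $L^2$ norm.

## 2. Proof of Theorem A

The Poincaré inequality, applied to truncations, shows that every function on $\Omega$ with square-integrable gradient lies in $H^1(\Omega)$.

Identify a vector field $X=(X_1,X_2)$ with $X_1+iX_2$. Put $D=\partial_x-i\partial_y$, $\bar D=\partial_x+i\partial_y$ and $\operatorname{Jac}X=\det\nabla X$. Then $D\bar D=\Delta$, $DX=\operatorname{div}X+i\operatorname{curl}X$, and
$$
\begin{gathered}
|DX|^2=|\nabla X|^2+2\operatorname{Jac}X,\qquad |\bar DX|^2=|\nabla X|^2-2\operatorname{Jac}X,\\
2\operatorname{Jac}X\;dx\wedge dy=d\operatorname{Im}(\bar X\,dX).
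\end{gathered}\tag{2}
$$
Call $X$ *admissible* if $X,DX\in L^2(\Omega)$ and
$$\operatorname{Re}\int_\Omega D(vX)=0\qquad\text{for all real }v\in H^1(\Omega).\tag{3}$$
This is the weak form of the boundary condition $X\cdot n=0$. Set
$$e(X)=|DX|^2-\Lambda|X|^2,\qquad q(X)=\int_\Omega e(X).$$
For $u\in\mathcal E$, the field $\nabla u$ is admissible and $q(\nabla u)=\Lambda^2\|u\|^2-\Lambda\|\nabla u\|^2=0$.

**Lemma 1** (Rohleder's principle [8]). *If $X$ is admissible, then $q(X)\ge0$. If $q(X)=0$, then $X=\nabla v$ for some $v\in\mathcal E$.*

*Proof.* Solve $\Delta w=\operatorname{curl}X$ in $H_0^1(\Omega)$. Since $\Omega$ is simply connected, $X=\nabla v+(-w_y,w_x)$ for some $v\in H^1(\Omega)$ of mean zero. The two summands are orthogonal in $L^2$. By (3),
$$\|\nabla v\|^2=-\int v\operatorname{div}X\le\Lambda^{-1/2}\|\nabla v\|\,\|\operatorname{div}X\|.$$
Likewise $\|\nabla w\|^2\le\lambda_D^{-1/2}\|\nabla w\|\,\|\operatorname{curl}X\|$. Hence
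$$\|DX\|^2\ge\Lambda\|\nabla v\|^2+\lambda_D\|\nabla w\|^2\ge\Lambda\|X\|^2.$$
By (1), equality forces $w=0$ and $\|\nabla v\|^2=\Lambda\|v\|^2$, so $v\in\mathcal E$. ∎

Now let $u\in\mathcal E$, and suppose that $F=\nabla u=\bar Du$ vanishes at $p\in\Omega$. We show that $F\equiv0$.

**Step 1: split the gradient.** Put $k=\sqrt\Lambda$ and $E=e^{-iky}$, so that $\bar DE=kE$ and $DE=-kE$. The equation $\Delta F=-k^2F$ gives $\bar D(E\,DF)=D(kEF)$. Thus the form $E\,(DF\,dz+kF\,d\bar z)$ is closed. Define
$$A(z)=\frac1{2E(z)}\int_p^zE\,(DF\,dz+kF\,d\bar z),\qquad B=F-A.$$
Then $\bar D(EA)=kEF$ and $D(EA)=E\,DF=-k^2Eu$. In particular $A\in H^1(\Omega)$, and
$$F=A+B,\qquad \bar DA=kB,\qquad DB=-kA,\qquad A(p)=B(p)=0.\tag{4}$$
This planar Dirac system is the analogue of splitting a harmonic function into holomorphic and antiholomorphic parts; compare Duffin [14].

**Step 2: two test fields.** Let $f$ map $\Omega$ conformally onto the unit disc $\mathbb D$, with $f(p)=0$. Set
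$$m_1=\frac{f+f^{-1}}2,\qquad m_2=\frac{f-f^{-1}}{2i},\qquad Y_j=m_jA+\overline{m_j}\,B,$$
where $f^{-1}$ means $1/f$. Then $m_1^2+m_2^2=1$, and $\operatorname{Im}m_j\to0$ as $|f|\to1$. We check that $Y_j$ is admissible.

By (4), $A$, $\bar DA$, $B$ and $DB$ all vanish at $p$. So $m_jA$ and $\overline{m_j}B$ are Lipschitz near $p$. The Dirichlet integral is conformally invariant, so $A$, transplanted to the disc, lies in $H^1(\mathbb D)$. Hence so does $m_jA$. It follows that $Y_j$ and
$$DY_j=D(m_jA)-k\,\overline{m_j}\,A$$
belong to $L^2(\Omega)$.

Note that $\int D(wX)=0$ whenever $w\in H_0^1$ and $X,DX\in L^2$. By truncation and a cutoff, it therefore suffices to verify (3) for bounded $v$ vanishing near $p$. For such $v$,
$$vY_j=(v\operatorname{Re}m_j)\,F+i\,(v\operatorname{Im}m_j)(A-B),$$
with $v\operatorname{Re}m_j\in H^1$ and $v\operatorname{Im}m_j\in H_0^1$. The first term contributes zero to (3) because $F$ is admissible. The second contributes zero by the remark just made.

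**Step 3: the identity.** Let $m$ be holomorphic and $Y=mA+\bar mB$. Using $DY=D(mA)-k\bar mA$ and $kmB=\bar D(mA)$, we find
$$
\begin{aligned}
|DY|^2&=|D(mA)|^2+k^2|mA|^2-2k\operatorname{Re}\big(m\bar A\,D(mA)\big),\\
k^2|Y|^2&=|\bar D(mA)|^2+k^2|mA|^2+2k^2\operatorname{Re}\big(m^2A\bar B\big).
\end{aligned}
$$
Subtracting and using (2),
$$e(Y)=4\operatorname{Jac}(mA)-k\operatorname{Re}\Big(2m^2\big(\bar A\,DA+kA\bar B\big)+|A|^2D(m^2)\Big).$$
The last term is additive in $m^2$. Take $m=m_1$, $m_2$ and $1$, and use $m_1^2+m_2^2=1$. Away from $p$ we obtain
$$e(Y_1)+e(Y_2)-e(F)=4\big(\operatorname{Jac}(m_1A)+\operatorname{Jac}(m_2A)-\operatorname{Jac}A\big).\tag{5}$$

The right side has integral zero. To see this, transplant it to $\mathbb D$, with coordinates $\xi_1,\xi_2$. The integral of the Jacobian of an $H^1$ map depends only on its trace, so we may replace $m_jA$ by $\xi_jA$. By density we may then assume that $A$ is smooth on $\overline{\mathbb D}$. By (2), the integral equals
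$$2\oint_{\partial\mathbb D}(\xi_1^2+\xi_2^2-1)\operatorname{Im}(\bar A\,dA)=0.$$
Thus $q(Y_1)+q(Y_2)=q(F)=0$.

**Step 4: conclusion.** By Lemma 1, both $Y_j$ are gradients of elements of $\mathcal E$. Differentiating with (4), we get, away from $p$,
$$0=(\Delta+k^2)Y_j=2k\big(m_j'B-\overline{m_j'}\,A\big),\qquad j=1,2.$$
The ratio $m_2'/m_1'=-m_1/m_2$ is a nonconstant meromorphic function, so it is nonreal on a dense set. There the two equations force $A=B=0$. Hence $F\equiv0$ and $u=0$. ∎

## 3. Tools for the classification

From now on, $\Omega$ is $Q_{\alpha,h}$ or $K_{a,h}$. Let $U$ be the left half of the trapezoid or the upper half of the kite, and let $\Gamma$ be its side on the axis. Norms and unmarked integrals are now over $U$.

Let $\mu$ be the first positive Neumann eigenvalue of $U$. Let $\lambda$ be the first eigenvalue with Dirichlet condition on $\Gamma$ and Neumann conditions elsewhere. Denote their eigenfunctions by $\varphi$ and $\nu$, with $\|\varphi\|=\|\nu\|=1$. The ground state $\nu$ has one sign. Extend $\varphi$ evenly and $\nu$ oddly to $\Omega$. Splitting by parity gives $\Lambda=\min(\mu,\lambda)$.

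**Lemma 2.** *$\Lambda$ is even, double or odd according as $\mu<\lambda$, $\mu=\lambda$ or $\mu>\lambda$. If $\mu\le\lambda$, then $\varphi$ takes both signs on $\Gamma$.*

*Proof.* Fix $p\in\Omega$ on the axis. By Theorem A, the map $u\mapsto\nabla u(p)$ is injective on $\mathcal E$. It sends even functions to vectors parallel to the axis and odd functions to perpendicular ones. So each parity class in $\mathcal E$ has dimension at most one.

If $\mu\le\lambda$ and $\varphi$ does not take both signs on $\Gamma$, then one of $\varphi^\pm$ vanishes on $\Gamma$. Its Rayleigh quotient is $\mu\le\lambda$, so it is a first mixed eigenfunction. This is impossible, since it vanishes on an open set. ∎

We must therefore find the sign of $\lambda-\mu$, which is continuous in the parameters. Call its zeros *crossings*, and let a prime on $\lambda$ or $\mu$ denote $\partial_h$. At a crossing, both eigenvalues are simple for their problems on $U$, hence differentiable. If $\lambda'-\mu'$ has the same strict sign at every crossing, there is at most one crossing as $h$ varies, and $\lambda-\mu$ changes sign there.

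### Corners

We recall the standard behaviour at corners; see [15] or [13, §4]. A Neumann eigenfunction of a polygon is analytic up to the open sides. At a vertex of angle $\omega$ it has a termwise differentiable expansion
$$\sum_{l\ge0}c_l\,J_{l\pi/\omega}(kr)\cos(l\pi\theta/\omega),$$
where $k^2$ is the eigenvalue. So its gradient $X$ satisfies
$$|X|+r|\nabla X|=O(r^{\delta-1}),\qquad\delta=\min(\pi/\omega,2).\tag{6}$$
Apply this to $\varphi$ on $U$ and to $\nu$ on $\Omega$. Then $\delta>1$ in every case except for $\nu$ at the vertex $P_3$ of a concave kite, where $1/2<\delta<1$.

At that vertex, measure $\theta\in[0,\omega/2]$ from $\Gamma$ and take $\nu>0$ in $U$. The expansion becomes $\sum_{l\text{ odd}}b_lJ_{l\delta}(kr)\sin l\delta\theta$. Integrating against $\sin\delta\theta$ shows that $b_1>0$. Since $\nu_x=0$ on $\Gamma$, there is $C>0$ such that, uniformly as $r\to0$,
$$\nu_x=Cr^{\delta-1}\big(\sin((1-\delta)\theta)+\theta\,o(1)\big),\qquad \nu_y=Cr^{\delta-1}\big(\cos((1-\delta)\theta)+o(1)\big).\tag{7}$$
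Here $(1-\delta)\theta\le(\omega-\pi)/2<\pi/2$. Thus $\nu_x,\nu_y\ge0$ in $U$ near $P_3$.

In every integration by parts below, the flux is $o(1/r)$ at the vertices by (6), so the vertices contribute nothing. For example, suppose that $X$ is locally Lipschitz off the vertices, satisfies (6) with $\delta>1$, and is parallel to a fixed vector on each side of $U$. Then $\operatorname{Im}(\bar X\,dX)=0$ along the sides, and (2) gives
$$\int\operatorname{Jac}X=0.\tag{8}$$
The same holds if, at some vertices, $X$ is Lipschitz instead.

### Monotonicity

The next proof adapts Rohleder's argument for lip domains [8].

**Lemma 3.** *Let $\Omega$ be a trapezoid or a concave kite, and let $u\in\mathcal E$ be even or odd. After a change of sign, $u_x\ge0$ and $u_y\ge0$ in $U$.*

*Proof.* If $u$ is odd, take it nonnegative in $U$. Put $X=((u_x)^-,(u_y)^-)$ on $U$. By (7), $X$ vanishes near the one possible singular vertex.

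On each side of $U$, $\nabla u$ is parallel to a fixed unit vector $\sigma$ with nonnegative components. This vector is tangent on a Neumann side, and normal on $\Gamma$ if $u$ is odd. So $X$ is also parallel to $\sigma$. Moreover $u_{\sigma n}=0$, by differentiating the Neumann condition or by oddness. Testing the equations for $u_x$ and $u_y$ with their negative parts gives
$$\int\big(|\nabla X|^2-\Lambda|X|^2\big)=-\int_{\partial U}X\cdot\partial_n\nabla u=0.$$

Extend $X$ to $\Omega$ with the symmetry of $\nabla u$. The extension is continuous across $\Gamma$, lies in $H^1$, and is tangent to $\partial\Omega$. By (2) and (8), $q(X)=0$. By Lemma 1, $X$ is the gradient of an element of $\mathcal E$ with the parity of $u$. By Lemma 2, $X=t\nabla u$ for a constant $t$. If $t=0$, then $u$ has the required signs. Otherwise $tu$ has them. ∎

### Two integral identities

Let $u=\varphi$ or $\nu$ have eigenvalue $\Lambda$, and deform $U$ with a smooth velocity field $V$. Differentiating the pulled-back Rayleigh quotient shows that the eigenvalue of $u$ changes at the rate
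$$\int\Big((|\nabla u|^2-\Lambda u^2)\operatorname{div}V-2\nabla u\cdot(\nabla V)\nabla u\Big)=\int_{\partial U}(u_\tau^2-u_n^2-\Lambda u^2)\,V\cdot n.\tag{9}$$
Here $\tau$ is a unit tangent and $n$ is the outward normal. This is the Hadamard–Rellich identity. It holds because the left integrand is the divergence of $(|\nabla u|^2-\Lambda u^2)V-2(V\cdot\nabla u)\nabla u$, and $u_\tau u_n=0$ on $\partial U$. For affine $V$, the term with $\operatorname{div}V$ integrates to zero.

Next, let $S$ be a Neumann side at whose ends $uu_\tau$ vanishes. Let $Z$ be an infinitesimal rigid motion with $Z=\ell n$ on $S$. Then $w=Z\cdot\nabla u$ solves $\Delta w+\Lambda w=0$ and vanishes on $S$. Since $\nabla Z$ is antisymmetric, on $S$ we have
$$w_n=\ell u_{nn}-\ell_\tau u_\tau=-\Lambda\ell u-(\ell u_\tau)_\tau.$$
Therefore
$$\int_S\ell\,(u_\tau^2-\Lambda u^2)=\int_Su\,w_n.\tag{10}$$

## 4. Kites

Here $U$ is the triangle $P_1P_3P_4$ and $\Gamma=P_1P_3$. With $V=(0,y)$, formula (9) gives
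$$h\mu'=-2\|\varphi_y\|^2\quad\text{if }\mu\le\lambda,\qquad h\lambda'=-2\|\nu_y\|^2\quad\text{if }\lambda\le\mu.\tag{11}$$
The test function $y$, and the Poincaré inequality on vertical segments starting from $\Gamma$, give
$$\lambda\le\frac6{h^2}\quad\text{for all }a,\qquad \lambda\ge\|\nu_y\|^2\ge\frac{\pi^2}{4h^2}\quad\text{for }a\le1.\tag{12}$$

**Lemma 4.** *If $\mu\le\lambda$, then $\|\varphi_y\|^2\le\mu/8$.*

*Proof.* Put $\mathcal Q(v,w)=\int(\nabla v\cdot\nabla w-\mu vw)$, $N=\|\varphi_y\|^2$ and $I=\int\varphi\varphi_{yy}$. Since $\mathcal Q(\varphi,yw)=0$, we have $\mathcal Q(y\varphi,w)=\int(\varphi w_y-\varphi_yw)$ for all $w\in H^1(U)$. Hence
$$\mathcal Q(y\varphi,y\varphi)=1,\qquad\mathcal Q(y\varphi,\varphi_y)=I-N.$$
By (8), $\int\varphi_{xy}^2=\int\varphi_{xx}\varphi_{yy}$, so $\mathcal Q(\varphi_y,\varphi_y)=-\mu(I+N)$. The function $v=\mu y\varphi+2\varphi_y$ vanishes on $\Gamma$. As $\mu\le\lambda$, we get $0\le\mathcal Q(v,v)=\mu^2-8\mu N$. ∎

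For $a>1$, put
$$c=a-1,\qquad\kappa=\frac h{\sqrt{ac}},\qquad s(u)=\frac{\|u_y\|}{\|u_x\|}.$$
Thus $\kappa$ is the geometric mean of the slopes of the two sides through $P_4$.

**Lemma 5.** *Let $a>1$, and choose signs as in Lemma 3.*

*(i) If $\mu\le\lambda$, then $\varphi>0$ on $\overline U\cap\{x\ge1\}$, and $s(\varphi)\le\kappa$.*

*(ii) If $\lambda\le\mu$, then $s(\nu)>\min(1,\kappa)$.*

*Proof.* (i) Lemmas 2 and 3 give $\varphi(P_3)>0$. Monotonicity then gives the first assertion.

Let $Z=(h-y,\,x-a)$ be the rotation field about $P_4$, and let $w=Z\cdot\nabla\varphi$. Then $w=0$ on the two sides through $P_4$, and $w=h\varphi_x\ge0$ on $\Gamma$. So $w^-\in H_0^1(U)$ and $\|\nabla w^-\|^2=\Lambda\|w^-\|^2$. By (1), $w\ge0$; that is, $(a-x)\varphi_y\le(h-y)\varphi_x$. Since $c(h-y)\le h(a-x)$ in $U$, it follows that $0\le c\varphi_y\le h\varphi_x$. Hence
$$c\int\varphi_y^2\le h\int\varphi_x\varphi_y.$$

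Now take $V=(hx-ay,0)$. This field vanishes on $P_1P_4$ and is tangent to $\Gamma$. On $S=P_3P_4$, both $V\cdot n$ and $\ell=Z\cdot n$ are positive multiples of the distance to $P_4$. By (9) and (10), for some $C>0$,
$$2\int\big(a\varphi_x\varphi_y-h\varphi_x^2\big)=C\int_S\varphi\,w_n\le0,$$
because $\varphi>0$ and $w_n\le0$ on $S$. The two inequalities give $ac\int\varphi_y^2\le h^2\int\varphi_x^2$.

(ii) Since $\nu_x\ge0$ in $U$ and $\nu_x=0$ on $\Gamma$, we have $\nu_{xy}\ge0$ on $\Gamma$. So $\nu_y(x,0)^2$ is nondecreasing. By (7) it is integrable and nonconstant.

The affine field
$$V=\Big(1-x+\frac{cy}h\Big)(a,h)-\Big(x-\frac{ay}h\Big)(c,h)$$
is tangent to both sides through $P_4$, and $V\cdot n=h(2x-1)$ on $\Gamma$. By (9),
$$(a+c)\int(\nu_x^2-\nu_y^2)-2\sqrt{ac}\,\Big(\frac1\kappa-\kappa\Big)\int\nu_x\nu_y=-\frac h2\int_0^1(2x-1)\,\nu_y(x,0)^2\,dx<0.$$
Suppose that $s=s(\nu)\le1$. Use $a+c\ge2\sqrt{ac}$, and divide by $\|\nu_x\|\|\nu_y\|$, which is nonzero by (7). This gives
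$$0\le\frac1s-s<\Big(\frac1\kappa-\kappa\Big)\,t,\qquad t=\frac{\int\nu_x\nu_y}{\|\nu_x\|\|\nu_y\|}\in[0,1].$$
Hence $1/s-s<1/\kappa-\kappa$, and so $s>\kappa$. ∎

### Proof of Theorem C

Let $j$ be the first positive zero of the Bessel function $J_0$. We use the radial Dirichlet inequality of the disc:
$$\int_0^Rg'(r)^2\,r\,dr\ge\frac{j^2}{R^2}\int_0^Rg(r)^2\,r\,dr\qquad\text{if }g(R)=0.\tag{13}$$
Equality holds for $g=J_0(jr/R)$.

**At every crossing, $\lambda'<\mu'$.** By (11), we need $\|\nu_y\|>\|\varphi_y\|$. If $a\le1$, then (12) and Lemma 4 give
$$\|\nu_y\|^2\ge\frac{\pi^2}{24}\Lambda>\frac\Lambda8\ge\|\varphi_y\|^2.$$
If $a>1$, then Lemmas 4 and 5 give
$$s(\varphi)\le\min(1,\kappa)<s(\nu).$$
This suffices because $\|\nabla\varphi\|^2=\|\nabla\nu\|^2=\Lambda$.

**If $a\ge2$, then $\lambda<\mu$ for all $h$.** Suppose that $\mu\le\lambda$. By Lemma 5(i), $\varphi^-$ vanishes for $x\ge1$. Applying (13) to it on rays from $P_1$ gives $\mu\ge j^2/(1+h^2/a^2)$.

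On the other hand, the disc of radius $R=\sqrt{c^2+h^2}$ about $P_4$ meets $U$ in a circular sector that avoids $\Gamma$. The test function $J_0(jr/R)$ on this sector gives $\lambda\le j^2/(c^2+h^2)$. Since $c\ge1$, we get $\lambda<\mu$, a contradiction.

**If $a<2$, then $\mu<\lambda$ for small $h$.** The Rayleigh quotient of a function of $x$ alone does not depend on $h$. So $\mu$ is bounded, and (12) settles the case $a\le1$.

Let $1<a<2$. The vertical sections of $U$ have length proportional to $x$ for $x<1$, and to $a-x$ for $x>1$. So the nonnegative functions
$$J_0(jx)\,\mathbf 1_{\{x<1\}}\qquad\text{and}\qquad J_0\big(j(a-x)/c\big)\,\mathbf 1_{\{x>1\}}$$
have Rayleigh quotients $j^2$ and $j^2/c^2$. As in Cheng's diameter bound [16], take their combination of mean zero. Since $c<1$, this gives $\mu\le\mu_*<j^2/c^2$, with $\mu_*$ independent of $h$.

Suppose that $\lambda\le\mu_*$ along a sequence $h\to0$. The functions $v(x,t)=\sqrt h\,\nu(x,ht)$ are defined on a fixed triangle. They have norm one there, and the integral of $v_x^2+h^{-2}v_t^2$ is at most $\mu_*$. A subsequence converges weakly in $H^1$ and strongly in $L^2$ to a nonzero function of $x$ alone, with Rayleigh quotient at most $\mu_*$. The limit vanishes on $\Gamma$, hence for $x\le1$. This contradicts (13) with $r=a-x$ and $R=c$.

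**If $a<2$, a crossing exists.** Otherwise $\mu<\lambda$ for all $h$. Then (11) and Lemma 4 give $h\mu'\ge-\mu/4$, so $h^{1/4}\mu$ is nondecreasing. This contradicts $\mu<\lambda\le6/h^2$ as $h\to\infty$.

These four statements and Lemma 2 prove the classification.

Finally, $K_{1/2,1/2}$ is a square and $K_{1,1/\sqrt3}$ is an equilateral triangle. If $\Lambda$ were simple on either domain, the rotation by $\pi/2$ or $2\pi/3$, respectively, would send its eigenfunction $u$ to $\pm u$. The gradient would then vanish at the centre, contrary to Theorem A. So these two heights are crossings. ∎

## 5. Trapezoids: proof of Theorem B

Let $S$ be the top side of $U$, and choose signs as in Lemma 3.

**If $\mu\le\lambda$, then $\varphi<0$ on the lower base and $\varphi>0$ on the upper base.** Lemmas 2 and 3 give $\varphi(0,0)<0$, and monotonicity gives the first claim.

If the second claim fails, then $\varphi\le0$ at the upper vertices. By monotonicity, $\varphi\le0$ on both legs. The field $X=(\varphi^+,0)$ is then tangent to all of $\partial\Omega$, and
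$$q(X)=\int_\Omega\big(|\nabla\varphi^+|^2-\Lambda(\varphi^+)^2\big)=0.$$
By Lemma 1, $\varphi^+$ is real-analytic. This is impossible, since $\varphi$ changes sign.

**For small $h$, $\lambda<\mu$.** If $\mu\le\lambda$, then $\varphi^+$ vanishes on the lower base. The vertical Poincaré inequality gives $\mu\ge\pi^2/(4h^2)$. But the test function $x$ gives $\lambda\le6$. These bounds are incompatible for small $h$.

**At every crossing, $\mu'<0\le\lambda'$.** Increasing $h$ corresponds to the velocity field
$$V=\frac yh\Big(-\frac x{\tan\alpha-y},\,1\Big).$$
It has $V\cdot n=1$ on $S$ and $V\cdot n=0$ on the other sides of $U$. By (9), and by (10) with $Z=(0,1)$,
$$\mu'=\int_S\varphi\,\varphi_{yy},\qquad\lambda'=\int_S\nu\,\nu_{yy}.$$
The function $\varphi_y$ is nonnegative and superharmonic in $U$, and it vanishes on $S$. It is not identically zero, by Lemma 2. Hopf's lemma gives $\varphi_{yy}<0$ on $S$, so $\mu'<0$.

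Similarly, $\nu_y\ge0$ in $U$ and $\nu_y=0$ on $S$, so $\nu_{yy}\le0$ on $S$. Also $\nu\le0$ in $U$, because $\nu_x\ge0$ and $\nu$ vanishes on the right side $\Gamma$. Hence $\lambda'\ge0$.

Thus, for each $\alpha$, either $\lambda-\mu$ is negative for all $h$, or it has exactly one zero and is positive beyond it.

**The limit $h\to\tan\alpha$.** The trapezoid tends to an isosceles triangle similar to $K_{1,\cot\alpha}$, and $\mu$ and $\lambda$ tend to their values for that triangle. Indeed, rescaling each ray from the origin maps the half-triangle onto $U$. These maps are uniformly bi-Lipschitz, preserve the axis, and equal the identity outside a shrinking sector. The pulled-back forms are therefore uniformly elliptic with coefficients converging almost everywhere, and their eigenvalues converge.

By Theorem C with $a=1$, the limit of $\lambda-\mu$ is positive for $\alpha>\pi/3$ and negative for $\alpha<\pi/3$. So there is exactly one crossing in the first case and none in the second.

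If $\alpha=\pi/3$ had a crossing, then $\lambda>\mu$ at some height. By continuity this would persist at that height for a slightly smaller $\alpha$, which we have just excluded. Lemma 2 now gives Theorem B. ∎
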